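\documentclass[fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3.2cm,top=3cm,right=3.3cm,bottom=1.4in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Res}{\mathscr{R}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jap}[1]{\langle#1\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Well-posedness of linear dispersive systems]{A necessary and sufficient condition for the well-posedness of linear dispersive systems in one space dimension}
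\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear dispersive systems of arbitrary order and size are considered, with a non-degenerate leading coefficient whose eigenvalues have constant multiplicities. On the line, for coefficients independent of time, forward well-posedness in Sobolev spaces is shown to be equivalent to a bound for an explicit matrix transport equation. This is a non-commutative form of the Mizohata condition. It is also equivalent to the existence of a matrix gauge, by a non-autonomous version of the Kreiss matrix theorem proved here. On the circle a necessary and sufficient condition is obtained for time-dependent coefficients as well. Two examples show that on the line the transport bound is no longer sufficient if the eigenvalues meet or the coefficients depend on time.
\end{abstract}

\maketitle

\section{Introduction}
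The subject of this paper is the initial value problem
\begin{equation}\label{eq}
\begin{cases}
\dt u+iPu=f\\ u(t_0,x)=u_0(x)
\end{cases}
\qquad\text{where } P=\sum_{j=0}^m a_j(t,x)D^j,\quad D=-i\dx .
\end{equation}
Here $m\ge2$, $u$ takes values in $\C^N$, the $a_j$ are complex $N\times N$ matrices, and $x$ belongs to $\R$ or to $\T=\R/2\pi\Z$. Such systems arise by linearizing coupled Schr\"odinger and KdV equations, their higher order analogues, and dispersive flows of curves.

A wave of frequency $\lambda$ covers a distance of order $\abs\lambda^{m-1}$ in unit time, and each term of $P$ of order between $1$ and $m-1$ may amplify it on the way. The basic question is to decide exactly when dispersion keeps this amplification bounded.

Much is known for single equations. For $m=2$ the answer is the integral condition of Takeuchi and Mizohata \cite{Tak,Miz}. For real equations of KdV-type, Craig--Kappeler--Strauss \cite{CKS} imposed a sign on the second order coefficient. Akhunov \cite{Akh14} replaced it by the boundedness of a primitive of the ratio of the two leading coefficients, together with its time derivative. He proved sufficiency by a gauged energy estimate, and showed that the bound on the primitive is necessary for well-posedness in both directions of time. Ambrose--Wright \cite{AW} treated the periodic problem, and \cite{AAW} contains non-linear applications. For complex time-independent coefficients and constant $a_m$, well-posedness in both directions was characterized for $m=3,4$ by Tarama and Mizuhara \cite{Tar97,Mzh,Tar11}. Tarama \cite{Tar11} found necessary conditions for every $m$, and Kim \cite{Kim} proved them sufficient for $m=5,6$.

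Less is known for systems. Decay of the lower order coefficients is sufficient for systems of KdV-type \cite{Akh13}. Chihara \cite{Chi} obtained a necessary and sufficient condition on $\T$ for $m=4$, $N=2$ and $a_4=\diag(1,-1)$, by splitting the system into two single equations. Onodera \cite[Section 4]{Ono} recently noted, in connection with non-linear fourth order systems, that no corresponding theory is available for $N\ge3$.

The difficulty with a multiple eigenvalue of $a_m$ is that amplification is then described by an ordered product of non-commuting matrices. The contributions of the different orders cannot be separated. Moreover, a bounded product may oscillate so rapidly in $\lambda$ that it lies outside the symbol classes for which $L^2$ boundedness holds.

This paper gives a necessary and sufficient condition for all $m$, all $N$ and all constant multiplicities. It covers the forward problem, in which diffusion may compensate for anti-diffusion. On $\R$ the coefficients are independent of time, while on $\T$ they may depend on it. The proof of sufficiency on $\R$ uses no symbolic calculus. It rests on a Bessel inequality for solutions of the transport equation, obtained by an induction over a bounded number of length scales. It is also shown that the principle behind \cite{Akh14} persists for systems: the problem is well-posed exactly when a gauge exists. This requires a new result on quadratic Lyapunov functions for ordinary differential equations.

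Section \ref{main} contains the statements. Section \ref{well} proves well-posedness and constructs the gauge. Section \ref{ill} proves necessity and gives the two counterexamples. Section \ref{per} deals with the circle.

\section{Main results}\label{main}
Let $\B$ be the space of smooth functions of $x$ that are bounded with all their derivatives, and let $\jap x=(1+x^2)^{1/2}$. A norm $\norm\cdot$ without a subscript is the $L^2$ norm or the corresponding operator norm. The \emph{propagator} of $v'=A(x)v$ is the matrix $U(x,y)$ with $\dx U=AU$ and $U(y,y)=I$.

The problem \eqref{eq} is \emph{well-posed in $H^s$ on $[0,T]$} if for all $t_0\in[0,T)$, $u_0\in H^s$ and $f\in L^1_{[t_0,T]}H^s$ it has a unique distributional solution $u\in C^0_{[t_0,T]}H^s$, and
\begin{equation}\label{Hs}
\norm{u(t)}_{H^s}\le C\Big(\norm{u_0}_{H^s}+\int_{t_0}^t\norm{f(t')}_{H^s}dt'\Big),\qquad 0\le t_0\le t\le T.
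\end{equation}

On the line the assumptions are the following.
\begin{description}
\item[(A1)] Non-degenerate dispersion of constant multiplicities. There is a matrix $S$ with $S,S^{-1}\in\B$ such that
\[S^{-1}a_mS=\diag(\alpha_1I_{N_1},\dots,\alpha_rI_{N_r}),\]
where the $\alpha_k$ are real, $\inf\abs{\alpha_k}>0$, and $\inf\abs{\alpha_k-\alpha_l}>0$ for $k\ne l$.
\item[(A2)] Regularity. The $a_j$ belong to $\B$ and do not depend on $t$.
\end{description}
Replacing $u$ by $S^{-1}u$, we assume that $S=I$. Let $\iota_k:\C^{N_k}\to\C^N$ be the inclusion of the $k$-th block, and put
\[\eps_k=\sign\alpha_k,\qquad \theta_k=\abs{\alpha_k}^{-1/m},\qquad \phi_k(x)=\int_0^x\theta_k .\]
Given an $N\times N_k$ matrix $R(x,\lambda)$ and an $N_k\times N_k$ matrix $B(x,\lambda)$, define
\[R^{[0]}=R,\qquad R^{[j+1]}=\lambda\theta_kR^{[j]}+DR^{[j]}-iR^{[j]}B .\]
This is arranged so that
\begin{equation}\label{Dj}
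v'=Bv\quad\text{implies}\quad D^j(e^{i\lambda\phi_k}Rv)=e^{i\lambda\phi_k}R^{[j]}v .
\end{equation}
The next lemma is a matrix form of the classical WKB expansion, cf.\ \cite{Bir}.

\begin{lem}\label{wkb}
For each $k$ there are unique formal series $R_k=\sum_{n\ge0}\lambda^{-n}R_{k,n}$ and $B_k=\sum_{n\ge0}\lambda^{-n}B_{k,n}$ with coefficients in $\B$, such that $R_{k,0}=\iota_k$, $\iota_k^*R_{k,n}=0$ for $n\ge1$, and
\begin{equation}\label{formal}
\sum_{j=0}^ma_jR_k^{[j]}-\eps_k\lambda^mR_k=0 .
\end{equation}
\end{lem}

The coefficients are computed from the $a_j$ by differentiation and algebraic operations, see \eqref{rec}. Define the \emph{transport matrix}
\[M_k(x,\lambda)=\sum_{n=0}^{m-2}\lambda^{-n}B_{k,n}(x),\]
and let $U_k(x,y;\lambda)$ be the propagator of $v'=M_kv$.
\begin{description}
\item[(A3)] Bounded transport. There is $K\ge1$ such that, for all $k$ and all real $\abs\lambda\ge1$,
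\[\abs{U_k(x,y;\lambda)}\le K\qquad\text{whenever}\qquad 0\le\frac{x-y}{\eps_k\lambda^{m-1}}\le1 .\]
\end{description}
The sign of $\eps_k\lambda^{m-1}$ is the direction in which the wave travels. We call it the \emph{ray direction}.

\begin{thm}\label{line}
Assume $(A1)$ and $(A2)$. The following are equivalent.
\begin{enumerate}
\item[(a)] The problem \eqref{eq} is well-posed in $H^s(\R)$ on $[0,T]$ for some $s\in\R$ and $T>0$.
\item[(b)] The same holds for all $s\in\R$ and $T>0$.
\item[(c)] Condition $(A3)$ holds.
\item[(d)] A gauge exists. That is, for some $C$, all $k$ and all real $\abs\lambda\ge1$, there is a Hermitian matrix $G=G_k(x,\lambda)$, smooth in $x$, with $C^{-1}I\le G\le CI$ and
\[\eps_k\lambda^{m-1}\big(\dx G+GM_k+M_k^*G\big)\le CG .\]
\end{enumerate}
In this case, for $\delta>\frac12$, solutions with $t_0=0$ satisfy the local smoothing estimate
\begin{equation}\label{Sm}
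\norm{\jap x^{-\delta}u}_{L^2_{[0,T]}H^{(m-1)/2}}\le C(T,\delta)\big(\norm{u_0}+\norm f_{L^1_{[0,T]}L^2}\big).
\end{equation}
\end{thm}

\begin{remark}
For the KdV-type system $\dt u+\dx^3u+A_2\dx^2u+A_1\dx u+A_0u=f$ the rays go to the left, and
\[M=-\frac13A_2+\frac1{3i\lambda}\Big(A_2'+\frac13A_2^2-A_1\Big).\]
For a real single equation, $(A3)$ says that $\sup_{x\le y}\int_x^yA_2<\infty$. For systems it is not a condition on the eigenvalues of $M$. Indeed, $P=(D+iB(x))^m$ has $M=B$. If $B=\left(\begin{smallmatrix}0&1\\-q&0\end{smallmatrix}\right)$ with $q>0$ periodic, the eigenvalues of $M$ are always imaginary, but the problem is well-posed exactly when Hill's equation $y''+qy=0$ is stable.
\end{remark}

Reversing time changes the signs $\eps_k$ and preserves $M_k$. So well-posedness in both directions of time is equivalent to $\abs{U_k}\le K$ for $\abs{x-y}\le\abs\lambda^{m-1}$. For simple eigenvalues this gives conditions of the kind found in \cite{Tar11,Kim}, now for every order.

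\begin{coro}
Assume $(A1)$, $(A2)$ and $N_k=1$ for all $k$. Then \eqref{eq} is well-posed in both directions of time if and only if
\[\Big|\int_y^x\re B_{k,n}\Big|\le C\abs{x-y}^{\frac n{m-1}}\qquad\text{for all $x,y,k$ and }0\le n\le m-2 .\]
\end{coro}
\begin{proof}
These bounds are automatic for $\abs{x-y}\le1$. Otherwise $\log\abs{U_k}=\sum_n\lambda^{-n}\int_y^x\re B_{k,n}$ is a polynomial in $1/\lambda$, which has to be bounded for $\abs{1/\lambda}\le\abs{x-y}^{-1/(m-1)}$. Rescale, and use the equivalence of norms on polynomials of degree at most $m-2$.
\end{proof}

The gauge is provided by the following result.

\begin{thm}\label{kreiss}
Let $A(t)$ be a continuous $N\times N$ matrix on an interval, and suppose that the propagator of $v'=Av$ satisfies $\abs{U(t,t')}\le K$ for $t'\le t$. Then there are Hermitian matrices $G(t)$ with $I\le G(t)\le C_NK^2I$, such that $\jap{G(t)v(t),v(t)}$ is non-increasing for every solution $v$. The constant $C_N$ depends only on $N$.
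\end{thm}

For constant $A$, the existence of a symmetrizer with bounds depending only on $N$ and $K$ is part of the Kreiss matrix theorem \cite{Kre}. For variable $A$, the usual construction of $G$ by integration along solutions needs exponential decay, which is not available here.

On the circle the coefficients may depend on time.

\begin{thm}\label{circle}
Let the $a_j$ be smooth on $[0,T]\times\T$, and let $(A1)$ hold there with a smooth $S(t,x)$. Then $[0,T]$ splits into finitely many intervals, on each of which Lemma \ref{floq} below constructs smooth $N_k\times N_k$ matrices $Q_{k,j}(t)$, $1\le j\le m-1$, with the following properties. Let $s\in\R$.
\begin{enumerate}
\item[(i)] The problem \eqref{eq} is well-posed in $H^s(\T)$ on $[0,T]$ if and only if, on each of these intervals, the forward propagators of
\begin{equation}\label{ode}
w'=-i\sum_{j=1}^{m-1}n^{m-j}Q_{k,j}(t)\,w
\end{equation}
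are bounded uniformly in $k$ and $n\in\Z$.
\item[(ii)] In that case there are, on each interval, Hilbert norms $\norm\cdot_{(t)}$ uniformly equivalent to the $H^s$ norm, with $\norm{u(t)}_{(t)}\le e^{C(t-t_0)}\norm{u(t_0)}_{(t_0)}$ for $t\ge t_0$ when $f=0$.
\item[(iii)] Suppose that the $a_j$ and $S$ do not depend on $t$. Then the $Q_{k,j}$ are constant. The problem is well-posed in both directions of time if and only if, for each $k$, the linear equations
\begin{equation}\label{lmi}
\sum_{p=0}^{j-1}\big(G_pQ_{k,j-p}-Q_{k,j-p}^*G_p\big)=0,\qquad 1\le j\le m-1,
\end{equation}
have a Hermitian solution $G_0,\dots,G_{m-2}$ with $G_0>0$.
\end{enumerate}
\end{thm}

The last result shows that Theorem \ref{line} needs both the separation of the eigenvalues and the independence of time.

\begin{thm}\label{sharp}
There are $2\times2$ systems of each of the following two kinds that are not well-posed in $L^2(\R)$ on any $[0,T]$.
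\begin{enumerate}
\item[(i)] $P=\big(\Theta^{-1}(D+iB)\big)^3$, where $\Theta=\diag(1,\theta)$, $1\le\theta\le3$, and $\theta,B\in\B$ are independent of $t$. The propagator of $\psi'=(i\lambda\Theta+B)\psi$ has norm at most $2$ for all real $\lambda$ and all $x\ge y$.
\item[(ii)] $P=(D+itB(x))^3$ with $B\in\B$. The propagator of $v'=t(x)B(x)v$ is bounded uniformly in $x$, $y$ and all real affine functions $t(x)$.
\end{enumerate}
\end{thm}

In (i) the solutions $\psi$ satisfy $P\psi=\lambda^3\psi$ exactly. So the equation for $\psi$ is the transport equation, with the phases included because the two modes do not separate. In (ii) the transport matrix at time $t$ is $tB$, and the transport is bounded both at frozen times and along all rays. No criterion is claimed here in these two situations. In particular, Theorem \ref{line} does not contain the time-dependent scalar result of \cite{Akh14}.

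\section{Well-posedness}\label{well}
\begin{proof}[Proof of Lemma \ref{wkb}]
Omit the index $k$. By induction on $j$, for $n\ge1$ the coefficient of $\lambda^{j-n}$ in $R^{[j]}$ is $\theta^jR_n-ij\theta^{j-1}\iota B_{n-1}$, plus an expression in $R_0,\dots,R_{n-1}$, $B_0,\dots,B_{n-2}$ and their derivatives. The coefficient of $\lambda^m$ in \eqref{formal} vanishes because $\alpha\theta^m=\eps$. That of $\lambda^{m-n}$ vanishes if and only if
\begin{equation}\label{rec}
\theta^m(a_m-\alpha)R_n-im\alpha\theta^{m-1}\iota B_{n-1}=F_n,
\end{equation}
where $F_n$ is known from the previous steps. The $k$-th block of \eqref{rec} determines $B_{n-1}$, and the other blocks determine $R_n$. Both lie in $\B$ by $(A1)$.
\end{proof}

The proof also shows the following.
\begin{equation}\label{trunc}
\parbox{0.85\textwidth}{If $R_k$ is truncated after $\lambda^{-n}$ and $B_k$ after $\lambda^{1-n}$, then the left side of \eqref{formal} is $\lambda^{m-n-1}$ times a polynomial in $1/\lambda$ with coefficients in $\B$.}
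\end{equation}

Since $a_m^{-1}\in\B$, the operator $P$ with domain $H^m$ is closed in $L^2$, and its adjoint is the formal adjoint $P^*$ with the same domain. The implication (c)$\Rightarrow$(b) will follow from an estimate for $\Res(\tau)=(P-\tau)^{-1}$.

\begin{prop}\label{res}
Assume $(A1)$--$(A3)$. There is $\omega\ge1$ such that $\Res(\tau)$ exists for $\im\tau\ge\omega$, and for all $\sigma\ge\omega$, $\delta>\frac12$ and $f\in L^2$
\begin{align}
&\int_{\im\tau=\sigma}\big(\norm{\Res(\tau)f}^2+\norm{\Res(\tau)^*f}^2\big)\abs{d\tau}\le\frac C\sigma\norm f^2,\label{res1}\\
&\int_{\im\tau=\sigma}\norm{\jap x^{-\delta}\Res(\tau)f}_{H^{(m-1)/2}}^2\abs{d\tau}\le C(\sigma,\delta)\norm f^2.\label{res2}
\end{align}
\end{prop}

\begin{proof}[Proof of (c)$\Rightarrow$(b) and \eqref{Sm}, given Proposition \ref{res}]
We use the theorem of Gomilko \cite{Gom} and Shi--Feng \cite{SF}. It states that a closed densely defined operator $A$ on a Hilbert space, with spectrum in $\{\re z\le0\}$, generates a bounded $C_0$ semigroup provided that for every $f$
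\[\sup_{a>0}\ a\int_{\re z=a}\big(\norm{(z-A)^{-1}f}^2+\norm{(z-A^*)^{-1}f}^2\big)\abs{dz}<\infty .\]
By \eqref{res1} this applies to $A=-iP-\omega$. So $-iP$ generates a semigroup on $L^2$ of norm at most $Ce^{\omega t}$.

By elliptic regularity and duality, $P-i\omega:H^{mn+m}\to H^{mn}$ is an isomorphism for all $n\in\Z$. Conjugation by its powers gives consistent semigroups on the spaces $H^{mn}$, and interpolation gives them on every $H^s$. The Duhamel formula yields existence and \eqref{Hs}. A solution in $C^0H^s$ with zero data is a classical solution in $H^{mn}$ when $mn+m\le s$, so it vanishes.

Finally, if $f=0$ and $\im\tau>\omega$, then $\int_0^\infty e^{it\tau}u(t)dt=-i\Res(\tau)u_0$. Thus \eqref{Sm} follows from \eqref{res2} by the Plancherel theorem, and for general $f$ by the Duhamel formula and the Minkowski inequality.
\end{proof}

\subsection{A Bessel inequality}
We use the elementary bound, for a bounded interval $J$,
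\begin{equation}\label{sob}
\sup_J\abs F^2\le2\int_J\big(\abs J^{-1}\abs F^2+\abs J\,\abs{F'}^2\big).
\end{equation}

\begin{lem}\label{bessel}
Let $J$ be an interval of length $\Lambda\ge1$. Let the matrices $A(x,\mu)$ and $\partial_\mu A$ be continuous on $\R\times J$, with $\abs{\partial_\mu A}\le b/\Lambda$. Suppose that the propagator of $v'=Av$ satisfies $\abs{V(x,y;\mu)}\le K$ for $x\ge y$. Then for each integer $n\ge-1$ there is $\beta_n$, depending only on $n$, $b$ and $K$, such that
\begin{equation}\label{bes}
\Big\|\int e^{-i\mu y}V(x,y;\mu)g(y)dy\Big\|_{L^2_\mu(J)}\le\beta_n\norm g
\end{equation}
for all $x$ and all $g$ supported in $[x-\Lambda^n,x]$. If $g$ also depends on $\mu$, with $\abs g+\Lambda\abs{\partial_\mu g}\le g_0(y)$, then the left side is at most $2\beta_n\norm{g_0}$.
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality gives $\beta_{-1}=K$. Let $n\ge0$ and assume \eqref{bes} for $n-1$. Put $h=\Lambda^{n-1}$, $x_j=x-jh$ and $I_j=[x_j-h,x_j]$, for integers $0\le j\le\Lambda$. For $z\in I_j$ let
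\[F_j[g](z,\mu)=\int_{x_j-h}^ze^{-i\mu(y-x_j)}V(z,y;\mu)g(y)dy .\]
By the induction hypothesis, $\norm{F_j[g](z,\cdot)}_{L^2(J)}\le\beta_{n-1}\norm g_{L^2(I_j)}$. The integral in \eqref{bes} equals
\[e^{-i\mu x}\sum_je^{i\mu jh}c_j(\mu),\qquad c_j(\mu)=V(x,x_j;\mu)F_j[g](x_j,\mu).\]
The identity $\partial_\mu V(x,y)=\int_y^xV(x,z)\,\partial_\mu A(z)\,V(z,y)dz$ gives $\abs{\partial_\mu V(x,x_j)}\le K^2bh$, because $x-x_j\le\Lambda h$. It also gives
\[\partial_\mu F_j[g](x_j)=F_j[-i(\cdot-x_j)g](x_j)+\int_{I_j}V(x_j,z)\,\partial_\mu A(z)\,F_j[g](z)dz .\]
Consequently
\begin{equation}\label{cj}
\norm{c_j}_{L^2(J)}+h^{-1}\norm{c_j'}_{L^2(J)}\le C(b,K)\beta_{n-1}\norm g_{L^2(I_j)} .
\end{equation}

Since $\Lambda h\ge1$, we can divide $J$ into intervals $J'$ of length between $1/h$ and $2/h$. For fixed $\mu\in J'$, apply \eqref{sob} to the function $\nu\mapsto\sum_je^{i\mu jh}c_j(\nu)$ on $J'$. Then integrate in $\mu$, using the orthogonality of the $e^{i\mu jh}$ on an interval of length $2\pi/h$ that contains $J'$. This gives
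\[\int_{J'}\Big|\sum_je^{i\mu jh}c_j(\mu)\Big|^2d\mu\le8\pi\sum_j\int_{J'}\big(\abs{c_j}^2+h^{-2}\abs{c_j'}^2\big).\]
Summing over $J'$ and using \eqref{cj} proves \eqref{bes}. For the last assertion, replace $g(y,\mu)$ by $g(y,\nu)$, apply \eqref{sob} in $\nu\in J$, and use \eqref{bes} for each $\nu$.
\end{proof}

\subsection{The resolvent}
Let $\im\tau=\sigma\ge\omega$ and $\Lambda=\abs\tau^{1/m}$. The number $\omega$ will be large, and therefore so is $\Lambda$. In this subsection and the next, $R_k$ and $B_k$ are truncated as in \eqref{trunc} with $n=2m$.

The equation $(P-\tau)u=f$ with $u\in H^m$ is equivalent to a first order system for
\[Y=(u,\Lambda^{-1}Du,\dots,\Lambda^{1-m}D^{m-1}u)\in H^1,\]
with forcing term $i\Lambda^{1-m}(0,\dots,0,a_m^{-1}f)$. Let $\Xi(x,\tau)$ be the $mN\times mN$ matrix with block columns
\[\big(\Lambda^{-j}R_k^{[j]}(x,\lambda)\big)_{0\le j\le m-1},\]
one for each $k$ and each of the $m$ complex roots $\lambda$ of $\eps_k\lambda^m=\tau$. Up to $O(1/\Lambda)$ these columns are $((\theta_k\lambda/\Lambda)^j\iota_k)_j$. For each $k$ the latter form a block Vandermonde matrix with uniformly separated nodes. So $\Xi$ and $\Xi^{-1}$ are uniformly bounded. By \eqref{Dj} and \eqref{trunc}, the substitution $Y=\Xi W$ gives
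\begin{equation}\label{W}
W'=(\mathcal D+\mathcal E)W+\Lambda^{1-m}\mathcal Cf,\qquad\mathcal D=\diag_{k,\lambda}\big(i\lambda\theta_k+B_k(x,\lambda)\big).
\end{equation}
Here $\abs{\mathcal E}\le C\Lambda^{-2m}$, and $\mathcal Cf=i\Xi^{-1}(0,\dots,0,a_m^{-1}f)$.

For a root $\lambda$ put $\kappa=\abs{\im\lambda}$. Since $\abs{\sin m\vartheta}\le m\abs{\sin\vartheta}$,
\begin{equation}\label{kap}
\kappa\ge\sigma\Lambda^{1-m}/m .
\end{equation}
Let $V_k(x,y;\lambda)$ be the propagator of $v'=B_k(x,\lambda)v$.

\begin{lem}\label{dich}
Let $0<\eta\le\frac12$. If $\omega$ is large enough, then for every root $\lambda$
\[\abs{V_k(x,y;\lambda)}\le Ke^{\eta\kappa\abs{\phi_k(x)-\phi_k(y)}}\qquad\text{whenever }(x-y)\im\lambda\ge0 .\]
\end{lem}
\begin{proof}
As $B_k$ is bounded, this is clear if $\kappa\ge\kappa_*$, for a suitable constant $\kappa_*=\kappa_*(\eta)$. Let $\kappa<\kappa_*$ and $\mu=\re\lambda$. Then $\abs\mu\ge\Lambda/2$, and
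\[0<\sigma=\eps_k\im\lambda^m=m\eps_k\mu^{m-1}\im\lambda\,\big(1+O(\kappa_*^2\Lambda^{-2})\big).\]
So the sign of $\im\lambda$ is the ray direction for $\mu$. Iterating $(A3)$ in this direction gives
\begin{equation}\label{iter}
\abs{U_k(x,y;\mu)}\le K\exp\big(\abs\mu^{1-m}\abs{x-y}\log K\big).
\end{equation}
Also $\abs{B_k(x,\lambda)-M_k(x,\mu)}\le C(\Lambda^{1-m}+\kappa\Lambda^{-2})$. The Duhamel formula and the Gronwall inequality give
\[\abs{V_k}\le K\exp\big(C(\Lambda^{1-m}+\kappa\Lambda^{-2})\abs{x-y}\big).\]
This suffices, because $\Lambda^{1-m}\le m\kappa/\omega$ by \eqref{kap}.
\end{proof}

It follows that $\dx-\mathcal D:H^1\to L^2$ is invertible. On a block with $\im\lambda>0$ the inverse is
\begin{equation}\label{green}
g\mapsto\int_{-\infty}^xe^{i\lambda(\phi_k(x)-\phi_k(y))}V_k(x,y;\lambda)g(y)dy .
\end{equation}
If $\im\lambda<0$ the integral is replaced by $-\int_x^\infty$. The kernel is bounded by $Ke^{-c\kappa\abs{x-y}}$. This excludes non-zero bounded homogeneous solutions, and shows that \eqref{green} has norm at most $C/\kappa\le C\Lambda^{m-1}/\sigma$ on $L^2$.

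The term $\mathcal E$ in \eqref{W} is now handled by a Neumann series. Thus $\Res(\tau)$ exists. It is the first component of the solution operator $\mathscr Y(\tau):f\mapsto Y$, and in operator norm
\begin{equation}\label{Y}
\norm{\mathscr Y(\tau)}\le C/\sigma,\qquad\mathscr Y(\tau)=\Lambda^{1-m}\,\Xi\,(\dx-\mathcal D)^{-1}\mathcal C+O(\abs\tau^{-1}).
\end{equation}

\subsection{Proof of Proposition \ref{res}}
The segment $\abs{\re\tau}\le\sigma$ is covered by the first bound in \eqref{Y}. Consider one of the half-lines $\pm\re\tau\ge\sigma$.

\emph{Step 1: parametrization.} Let $\lambda_*$ be the principal value of $(\tau^2)^{1/(2m)}$, so that $\abs{\arg\lambda_*}\le\pi/(4m)$. Every root $\lambda$ has the form $e^{i\pi l/m}\lambda_*$. The roots other than $\pm\lambda_*$ have $\abs{\im\lambda}\ge c\Lambda$, and so contribute $O(\abs\tau^{-1})$ to $\mathscr Y(\tau)$.

From now on $\mu=\re\lambda_*$ and $\kappa=\abs{\im\lambda_*}$. The derivative of $\lambda_*$ with respect to $\abs{\re\tau}$ is $\lambda_*^{1-m}/m$, whose argument lies in $(-\pi/4,\pi/4)$. Hence $\mu$ parametrizes the half-line, starting from a value $\Lambda_0\approx\sigma^{1/m}$, and
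\[\mu\approx\Lambda,\quad\abs{d\tau}\approx\Lambda^{m-1}d\mu,\quad\kappa\approx\sigma\Lambda^{1-m},\quad\Big|\frac{d\lambda_*}{d\mu}\Big|\le\sqrt2,\quad\Big|\frac{d\kappa}{d\mu}\Big|\le\frac{C\kappa}\Lambda,\]
with constants depending only on $m$. In particular, the $\mu$-derivatives of $\Xi$, $\mathcal C$ and $B_k$ are $O(1/\Lambda)$.

Let $\Lambda_j=2^j\Lambda_0$ and $J_j=[\Lambda_j,2\Lambda_j]$ for $j\ge0$. Let $\Gamma_j$ be the corresponding piece of the half-line, and $\kappa_j$ the minimum of $\kappa$ on it. Fix $\eta=\eta(m)$ in Lemma \ref{dich} so that $\eta\kappa\le\kappa_j/2$ on $\Gamma_j$.

\emph{Step 2: one dyadic piece.} We claim that
\begin{align}
&\int_{\Gamma_j}\big(\norm{\Res f}^2+\norm{\Res^*f}^2\big)\abs{d\tau}\le\frac C\sigma\norm f^2,\label{dy1}\\
&\int_{\Gamma_j}\norm{\jap x^{-\delta}\mathscr Yf}^2\abs{d\tau}\le C\Lambda_j^{1-m}\norm f^2.\label{dy2}
\end{align}
The terms $O(\abs\tau^{-1})$ contribute $C\Lambda_j^{-m}\norm f^2$, which is acceptable since $\sigma\le C\Lambda_j^m$. It remains to treat a block with $\lambda=\pm\lambda_*$. Reflections in $x$ and $\mu$ do not affect Lemma \ref{bessel}, so we write out only the case $\lambda=\mu+i\kappa$.

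Use $\phi_k$ as the space coordinate, which is a bi-Lipschitz change of variables. By \eqref{green}, the block of $(\dx-\mathcal D)^{-1}\mathcal Cf$ in question is
\[Z(x,\mu)=\int_{-\infty}^xe^{i\mu(x-y)}\tilde V(x,y;\mu)g_x(y,\mu)dy,\]
where
\[\tilde V=e^{-\kappa_j(x-y)/2}V_k,\qquad g_x=e^{-(\kappa-\kappa_j/2)(x-y)}\theta_k^{-1}(\mathcal Cf)_{k,\lambda}(y).\]
The matrix $\tilde V$ is the propagator of $\theta_k^{-1}B_k-\kappa_j/2$. By Lemma \ref{dich} it satisfies the hypotheses of Lemma \ref{bessel} on $J_j$. By Step 1,
\[\abs{g_x}+\Lambda_j\abs{\partial_\mu g_x}\le Ce^{-\kappa_j(x-y)/4}\abs{f(y)} .\]
Divide $(-\infty,x]$ into consecutive intervals $I_0,I_1,\dots$ of length $1/\kappa_j\le\Lambda_j^m$. If $x_l$ is the right endpoint of $I_l$, write $\tilde V(x,y)=\tilde V(x,x_l)\tilde V(x_l,y)$ and apply Lemma \ref{bessel} with $n=m$. This gives
\[\int_{J_j}\abs{Z(x,\mu)}^2d\mu\le C\Big(\sum_le^{-l/4}\norm f_{L^2(I_l)}\Big)^2\le C\int e^{-\kappa_j\abs{x-y}/4}\abs{f(y)}^2dy .\]
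In view of \eqref{Y} and $\abs{d\tau}\approx\Lambda_j^{m-1}d\mu$, this has to be multiplied by $\Lambda_j^{1-m}$. Integration in $x$ then proves \eqref{dy1} for $\Res$, since $\Lambda_j^{1-m}/\kappa_j\approx1/\sigma$. Integration against $\jap x^{-2\delta}$ proves \eqref{dy2}.

The corresponding part of $\Res^*f$, at the point $y$, is $\Lambda^{1-m}$ times a bounded matrix times
\[\int_y^\infty e^{-i\mu(x-y)}\tilde V(x,y;\mu)^*\,e^{-(\kappa-\kappa_j/2)(x-y)}\theta_k^{-1}R_k(x,\lambda)^*f(x)dx .\]
Here $\tilde V(x,y)^*$ is the propagator from $x$ to $y$ of $-(\theta_k^{-1}B_k-\kappa_j/2)^*$, and it is bounded by $K$ for $y\le x$. The same argument applies with the orientation reversed, and \eqref{dy1} follows.

\emph{Step 3: summation.} Split $f=f_j^\flat+f_j^\sharp$ into the frequencies $\abs\xi\le\Lambda_j$ and $\abs\xi>\Lambda_j$. Let $\tau_j=i\max_{\Gamma_j}\abs\tau$ and $g_j=\Res(\tau_j)f_j^\sharp$.

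By \eqref{Y}, $\norm{\Res(\tau_j)}\le C/\abs{\tau_j}$. The elliptic estimate $\norm w_{H^m}\le C(\norm{Pw}+\norm w)$ and its analogue for $P^*$ then show that $\Res(\tau_j)$ and $\Res(\tau_j)^*$ are uniformly bounded from $L^2$ to $H^m$. By duality they are uniformly bounded from $H^{-m}$ to $L^2$. In particular $\norm{g_j}\le C\norm{f_j^\sharp}_{H^{-m}}$. The resolvent identity gives
\begin{equation}\label{split}
\Res(\tau)f=-\tau^{-1}f_j^\flat+\tau^{-1}\Res(\tau)Pf_j^\flat+g_j+(\tau-\tau_j)\Res(\tau)g_j .
\end{equation}
Put $e_j=\Lambda_j^{-2m}\norm{f_j^\flat}_{H^m}^2+\Lambda_j^{2m}\norm{f_j^\sharp}_{H^{-m}}^2$. The Plancherel theorem gives $\sum_je_j\le C\norm f^2$. By \eqref{split} and \eqref{dy1},
\[\int_{\Gamma_j}\norm{\Res f}^2\abs{d\tau}\le C\Lambda_j^{-m}\norm f^2+C\sigma^{-1}e_j .\]
The sum over $j$ is at most $C\sigma^{-1}\norm f^2$. The same argument for $P^*$ completes the proof of \eqref{res1}.

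For \eqref{res2}, let $\mathcal Ju=\jap D^{(m-1)/2}(\jap x^{-\delta}u)$. Then $\norm{\mathcal J\Res(\tau)f}\le C\Lambda^{(m-1)/2}\norm{\jap x^{-\delta}\mathscr Y(\tau)f}$. So \eqref{dy2} gives $\int_{\Gamma_j}\norm{\mathcal J\Res f}^2\abs{d\tau}\le C\norm f^2$ for every $f$, and \eqref{Y} gives
\[\norm{\mathcal J\tau^{-1}f_j^\flat}+\norm{\mathcal Jg_j}\le C\Lambda_j^{(m-1)/2-m}\norm f\qquad\text{on }\Gamma_j .\]
By \eqref{split}, $\int_{\Gamma_j}\norm{\mathcal J\Res f}^2\abs{d\tau}\le C\Lambda_j^{-1}\norm f^2+Ce_j$, and we sum again. \qed

\subsection{The gauge}
By John's theorem, every norm on $\C^N$ is equivalent to a Hilbert norm with a constant depending only on $N$. The next lemma says that along a chain of norms this choice can be made monotonically.

\begin{lem}\label{john}
Let $\norm\cdot_j$ be norms on $\C^N$, indexed by a totally ordered set and non-increasing in $j$. There are Hilbert norms $\abs\cdot_j$, non-increasing in $j$, with $\norm\cdot_j\le\abs\cdot_j\le c_N\norm\cdot_j$, where $c_N$ depends only on $N$.
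\end{lem}
\begin{proof}
For each $j$ the Hermitian forms that obey the required bounds form a compact set, and the monotonicity conditions are closed. By Tychonoff's theorem we may assume that there are finitely many indices. We use induction on $N$, the case $N=1$ being trivial.

Fix $e\ne0$ and apply the induction hypothesis to the quotient norms on $\C^N/\C e$. This gives non-increasing Hilbert seminorms $q_j$ with
\[\inf_{\zeta\in\C}\norm{x-\zeta e}_j\le q_j(x)\le c_{N-1}\inf_{\zeta\in\C}\norm{x-\zeta e}_j .\]
Group the indices into consecutive blocks $I_1,I_2,\dots$, such that $A_p/2<\norm e_j\le A_p$ on $I_p$, where $A_1>A_2>\cdots$ are powers of $2$. Let $j_p$ be the last index of $I_p$, and put
\[\rho_p=A_{p+1}/A_p\le\tfrac12,\qquad\bar q_p=q_{j_p},\qquad\Delta_p^2=\bar q_p^{\,2}-\bar q_{p+1}^{\,2}.\]
Then $\Delta_p$ is a Hilbert seminorm. By the Hahn--Banach theorem there are linear functionals $f_p$ with $f_p(e)=A_p$ and $\abs{f_p}\le2\norm\cdot_{j_p}$. The functional $d_p=f_{p+1}-\rho_pf_p$ vanishes at $e$ and is bounded by $3\norm\cdot_{j_p}$. Hence $\abs{d_p}\le3\bar q_p$.

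We construct corrections $h_p$ with $\abs{h_p}\le6\bar q_p$, starting from $h_1=0$. Given $h_p$, the functional $\rho_ph_p-d_p$ is bounded by $6\bar q_p=6(\bar q_{p+1}^{\,2}+\Delta_p^2)^{1/2}$. Extend it from the diagonal of $\C^N\oplus\C^N$, with $\bar q_{p+1}$ on the first summand and $\Delta_p$ on the second. This gives functionals $h_{p+1}$ and $b_p$ with
\[\rho_ph_p-d_p=h_{p+1}-b_p,\qquad\abs{h_{p+1}}\le6\bar q_{p+1},\qquad\abs{b_p}\le6\Delta_p .\]
Put $g_p=f_p+h_p$. Then $g_p(e)=A_p$, $\abs{g_p}\le(2+6c_{N-1})\norm\cdot_{j_p}$, and $g_{p+1}=\rho_pg_p+b_p$. Therefore $\abs{g_{p+1}}^2\le\abs{g_p}^2+72\Delta_p^2$, and the Hermitian forms
\[\abs x_j^2=\abs{g_p(x)}^2+72\,\bar q_p(x)^2+q_j(x)^2,\qquad j\in I_p,\]
are non-increasing in $j$.

Since $\norm\cdot_{j_p}\le\norm\cdot_j$ on $I_p$, we have $\abs x_j\le C\norm x_j$. Conversely, write $x=x'+\zeta e$ with $\norm{x'}_j\le q_j(x)$. Then
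\[\norm{\zeta e}_j\le\abs\zeta A_p\le\abs{g_p(x)}+\abs{g_p(x')}\le\abs{g_p(x)}+(2+6c_{N-1})q_j(x),\]
so $\norm x_j\le C\abs x_j$. Multiplying all $\abs\cdot_j$ by one constant completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kreiss}]
On the $N$-dimensional space of solutions, the norms $\norm v_t=\sup_{t'\ge t}\abs{v(t')}$ are non-increasing in $t$, and $\abs{v(t)}\le\norm v_t\le K\abs{v(t)}$. Take $\abs\cdot_t$ from Lemma \ref{john}, and define $G(t)$ by $\jap{G(t)v(t),v(t)}=\abs v_t^2$.
\end{proof}

\begin{proof}[Proof of (c)$\Leftrightarrow$(d) in Theorem \ref{line}]
Assume (c), and let $\gamma=\eps_k\lambda^{1-m}\log K$. By \eqref{iter}, the propagator of $v'=(M_k-\gamma)v$ is bounded by $K$ in the ray direction. Apply Theorem \ref{kreiss} in that direction, and convolve the forms $\abs v_x^2$ in $x$ with a non-negative bump function of integral one. This preserves monotonicity and makes $G$ smooth. Since $M_k-\gamma$ is bounded, it changes the bounds for $G$ by a fixed factor only. Differentiating $\jap{Gv,v}$ gives the inequality in (d) with right side $2(\log K)G$. The converse is the Gronwall inequality.
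\end{proof}

\section{Ill-posedness}\label{ill}
Since (b)$\Rightarrow$(a) is trivial, it remains to prove (a)$\Rightarrow$(c) in Theorem \ref{line}. As in \cite{Miz,Akh14}, the estimate \eqref{Hs} is tested on wave packets. A packet has to be wide in order to survive a long journey, and the transport across its width must be controlled first. This leads to an iteration over scales. For single equations a related iteration is used in \cite{Tar11,Kim}.

\subsection{Necessity of the transport bound}
Fix $k$, omit it from the notation, and let $\lambda$ be real with $\abs\lambda\ge1$. Let
\[d(x,y)=\sign(\eps\lambda^{m-1})\big(\phi(x)-\phi(y)\big),\qquad\mathcal K(\ell)=\sup_{0\le d(x,y)\le\ell}\abs{U(x,y;\lambda)} .\]
Then $1\le\mathcal K(\ell)\le e^{C\ell}$ and $\mathcal K(\ell+\ell')\le\mathcal K(\ell)\mathcal K(\ell')$.

\begin{lem}\label{packet}
Assume (a). For $1\le h\le\ell\le T\abs\lambda^{m-1}$,
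\begin{equation}\label{boot}
\mathcal K(\ell)\le C\mathcal K(h)^2+C\mathcal K(h)\Big(\frac\ell{\abs\lambda^{m-1}}+\frac\ell{h\abs\lambda}\Big)\mathcal K(\ell).
\end{equation}
\end{lem}
\begin{proof}
Composition with $\phi$ is an isomorphism of every Sobolev space. So Peetre's inequality gives, for an integer $q\ge\abs s$,
\begin{equation}\label{peetre}
\norm{e^{i\lambda\phi}w}_{H^{\pm s}}\le C\abs\lambda^{\pm s}\norm w_{H^q}.
\end{equation}
It is enough to bound $\abs{v(x_1)}$, where $v(x)=U(x,y;\lambda)v_0$, $\abs{v_0}=1$ and $h\le d(x_1,y)\le\ell$. Note that $\abs{\dx^jv}\le C_j\abs v$.

Truncate $R$ as in \eqref{trunc} with $n=m-1$, and let $\psi=e^{i\lambda\phi}Rv$. Then $(P-\eps\lambda^m)\psi=e^{i\lambda\phi}Ev$, with $E$ bounded in $\B$. Take a non-zero real $\chi\in C_0^\infty(0,1)$ and put
\[u(t,x)=e^{-i\eps\lambda^mt}\chi\Big(\frac{d(x,y)-m\abs\lambda^{m-1}t}h\Big)\psi(x),\qquad0\le t\le t_1=\frac{d(x_1,y)-h}{m\abs\lambda^{m-1}} .\]
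Write $\chi$ also for the cutoff in this formula. In $f=\dt u+iPu$, the leading terms in which the cutoff is differentiated have the amplitude
\[\big(\dt\chi+m\alpha(\lambda\theta)^{m-1}\dx\chi\big)\iota v .\]
This vanishes, because $\alpha\theta^m=\eps$. The other terms in which the cutoff is differentiated carry a factor $O(\abs\lambda^{m-2}/h)$, as do the $x$-derivatives of their amplitudes. For $t\le t_1$ the packet is supported in $0\le d(x,y)\le\ell$. Hence \eqref{peetre} gives
\[\norm{u(0)}_{H^s}\le C\abs\lambda^sh^{1/2}\mathcal K(h),\qquad\norm{f(t)}_{H^s}\le C\abs\lambda^sh^{1/2}\Big(1+\frac{\abs\lambda^{m-2}}h\Big)\mathcal K(\ell).\]

On the support of $u(t_1)$ we have $0\le d(x_1,x)\le h$, and so $\abs{v(x)}\ge\abs{v(x_1)}/\mathcal K(h)$. Pair $u(t_1)$ with $e^{i\lambda\phi}\chi\,\iota v/\abs v$, whose $H^{-s}$ norm is at most $C\abs\lambda^{-s}h^{1/2}$ by \eqref{peetre}. As $\iota^*R=I$, the pairing has modulus $\int\chi^2\abs v\,dx$. Therefore
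\[\norm{u(t_1)}_{H^s}\ge c\abs\lambda^sh^{1/2}\abs{v(x_1)}/\mathcal K(h).\]
Inserting the last three bounds in \eqref{Hs}, with $t_1\le\ell\abs\lambda^{1-m}$, gives \eqref{boot}.
\end{proof}

We claim that $\mathcal K(\abs\lambda^{j/2})\le K_j$ for $0\le j\le2m-3$ and large $\abs\lambda$, with $K_j$ independent of $\lambda$. This is clear for $j=0$. To pass from $j-1$ to $j$, take $h=\abs\lambda^{(j-1)/2}$ and $\ell=\abs\lambda^{j/2}$ in \eqref{boot}. The bracket is at most $2\abs\lambda^{-1/2}$. So for large $\abs\lambda$ the last term, which is finite, is absorbed on the left.

Finally take $h=\abs\lambda^{m-3/2}$ and $\ell=c\abs\lambda^{m-1}$ with a small fixed $c>0$. The bracket is at most $2c$, and we obtain $\mathcal K(c\abs\lambda^{m-1})\le C$. Submultiplicativity gives $(A3)$ for large $\abs\lambda$, and for bounded $\abs\lambda$ it is automatic. Theorem \ref{line} is proved. \qed

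\subsection{Eigenvalues that meet}
We prove Theorem \ref{sharp}(i). The idea is to let one fast pulse emit many slow ones. Each is eventually damped, but all of them are present at one instant.

Let $I_j=[-2^j-1,-2^j]$ for $j\ge6$. Let $\gamma\ge0$ be the sum of translates of one bump function, one supported inside each $I_j$, with $\int_{I_j}\gamma=\log2$. Choose $\theta\in\B$ with $1\le\theta\le3$, equal to $1$ on the $I_j$ and to $3$ at distance at least $1$ from them. Put
\[B=\gamma\begin{pmatrix}0&0\\1&-1\end{pmatrix},\qquad H=\Theta^{-1}(D+iB),\qquad P=H^3 .\]
For $x\ge y$ the propagator of $\psi'=(i\lambda\Theta+B)\psi$ is triangular. Its diagonal entries have modulus at most $1$, and the remaining entry is bounded by $\int_y^x\gamma(z)\exp(-\int_z^x\gamma)dz\le1$. So its norm is at most $2$.

Consider the hyperbolic system $\dt w+iHw=0$, that is,
\[\dt w_1+\dx w_1=0,\qquad\theta\dt w_2+\dx w_2=\gamma(w_1-w_2).\]
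Fix $g\in C_0^\infty(0,1)$ with $\norm g=1$, an integer $n\ge6$, and $t_*=-2^n-2$. Take the solution with $w_1=e^{i\lambda(x-t)}g(x-t)$ and $w_2(t_*)=0$.

For $6\le j\le n$ the pulse $w_1$ leaves $I_j$ during the times $(-2^j-1,-2^j)$. The second component needs a time of at least $3(2^{j-1}-3)>2^j+1$ to travel from $I_j$ to $I_{j-1}$. Hence $w_2$ vanishes at the left endpoint of every $I_j$ up to time $0$. Inside $I_j$ the two components have the same characteristics, so $w_2=w_1/2$ at the right endpoint. Outside the $I_j$ we have $\dt(\theta\abs{w_2}^2)+\dx\abs{w_2}^2=0$. It follows that
\begin{equation}\label{many}
\int\theta\abs{w_2(0,x)}^2dx=(n-5)/4,\qquad\text{while }\norm{w(t_*)}=1 .
\end{equation}

Since $\gamma$ vanishes on the support of $w(t_*)$, we have $\norm{(H-\lambda)^jw(t_*)}=\norm{D^jg}$. The operator $H$ commutes with the flow. So the energy estimate for the hyperbolic system bounds $\norm{(H-\lambda)^jw(t)}$ on $[t_*,0]$ independently of $\lambda$. Now $u(t)=e^{2i\lambda^3t}w(t_*+3\lambda^2t)$ satisfies
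\[\dt u+iPu=i\big((H-\lambda)^3+3\lambda(H-\lambda)^2\big)u .\]
The right side has norm at most $C(n)\lambda$ for $0\le t\le\abs{t_*}/(3\lambda^2)$, so the time integral of its norm tends to $0$ as $\lambda\to\infty$. For large $n$, \eqref{many} therefore contradicts \eqref{Hs} with $s=0$. \qed

\subsection{Time-dependent coefficients}
We prove Theorem \ref{sharp}(ii). Fix a real $p\in C_0^\infty(0,1)$ with $\int p=0$ and $\int p^2=9\pi$, and the idempotents
\[\Pi_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\Pi_2=\begin{pmatrix}0&0\\1&1\end{pmatrix}.\]
For an integer $n\ge1$ and a large $\lambda=\lambda_n$, let $\ell=\lambda^{5/3}$. The $n$-th \emph{train} consists of $2n+2$ adjacent cells $[y_j,y_j+\ell]$, $0\le j\le2n+1$. On the cells with $1\le j\le2n$ put
\[\Omega(x)=\ell\,p\big((x-y_j)/\ell\big)\Pi,\]
where $\Pi=\Pi_1$ for odd $j$ and $\Pi=\Pi_2$ for even $j$. The trains are placed disjointly, and $\Omega=0$ elsewhere. Let $B=i\Omega'\in\B$, so that $P=(D-t\Omega')^3$.

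Within a cell, the propagator of $v'=t(x)Bv$ has the form $e^{ia\Pi}=I+(e^{ia}-1)\Pi$ with $a$ real. For affine $t(x)$ it is the identity across a whole cell, because $\int p'=\int xp'=0$. So it is uniformly bounded.

The matrices $e^{\pm it\Omega}$ are uniformly bounded too, and
\[(\dt+iP)e^{it\Omega}=e^{it\Omega}\big(\dt+i(D^3+\Omega)\big).\]
It therefore suffices to violate \eqref{Hs}, with $s=0$, for $D^3+\Omega$.

On a cell of the $n$-th train let $\rho=(\lambda^3-\ell p)^{1/3}$ and $X=\lambda I+(\rho-\lambda)\Pi$, with $p$ evaluated at $(x-y_j)/\ell$. On the two end cells let $X=\lambda I$. Then $X^3=\lambda^3-\Omega$, $X-\lambda=O(\lambda^{-1/3})$, and $X',X''=O(\lambda^{-2})$. Let $D\psi=X\psi$ with $\psi(y_0)=(1,0)$. Then
\begin{equation}\label{quasi}
(D^3+\Omega-\lambda^3)\psi=O(\lambda^{-1})\abs\psi,\qquad(D^2-\lambda^2)\psi=O(\lambda^{2/3})\abs\psi .
\end{equation}
Across an inner cell, $\psi$ is multiplied by $e^{i\lambda\ell}e^{ia\Pi}$, where
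\[a=\int(\rho-\lambda)dx=-\frac{\ell^3}{9\lambda^5}\int p^2+O(\ell^4\lambda^{-8})=-\pi+O(\lambda^{-4/3}).\]
Since
\[(I-2\Pi_2)(I-2\Pi_1)=-\begin{pmatrix}1&0\\-2&1\end{pmatrix},\]
we have $\abs\psi\ge n$ on the last cell when $\lambda$ is large. Also $\abs\psi=1$ on the first cell, and $\abs\psi\le C(n)$ on the whole train.

For a non-zero $\chi\in C_0^\infty(0,1)$ let
\[w=e^{-i\lambda^3t}\chi\big((x-y_0-3\lambda^2t)/\ell\big)\psi .\]
This packet moves from the first cell to the last in the time $t_1=(2n+1)\lambda^{-1/3}/3$, so $\norm{w(t_1)}\ge n\norm{w(0)}$. By \eqref{quasi},
\[\norm{\dt w+i(D^3+\Omega)w}\le C(n)\lambda^{-1}\norm{w(0)}\qquad\text{for }0\le t\le t_1 .\]
Choose $\lambda_n$ so large that, in addition, $t_1\le1/n$ and $C(n)\le\lambda_n$. Then \eqref{Hs} fails on every $[0,T]$. \qed

\section{The periodic case}\label{per}
On the circle the transport equation is replaced by its Floquet exponents. Reductions of single equations to coefficients independent of $x$ are familiar, see for instance \cite{BBM}, and the separation of different eigenvalues is the idea of \cite{Chi}.

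Again we may take $S=I$. In this section put
\[c_k(t)=\eps_k\Big(\frac1{2\pi}\int_\T\abs{\alpha_k}^{-1/m}dx\Big)^{-m},\qquad\theta_k=(c_k/\alpha_k)^{1/m},\qquad\phi_k=\int_0^x\theta_k .\]
Then $\phi_k(t,\cdot)$ defines a diffeomorphism of $\T$. Omit $k$, and write $D_t=-i\dt$. Since $m\ge2$,
\[e^{-in\phi}(D_t+P)e^{in\phi}=\sum_{j=0}^mn^{m-j}P_j,\qquad P_0=\theta^ma_m,\qquad P_1=m\theta^{m-1}a_mD+b(t,x),\]
with differential operators $P_j$ independent of $n$ and a smooth matrix $b$. Let $\Phi(t,x)$ solve
\[\frac{mc}\theta D\Phi+\iota^*b\,\iota\,\Phi=0,\qquad\Phi(t,0)=I .\]
Split $[0,T]$ into finitely many closed intervals, on each of which, for each $k$, the spectrum of $\Phi(t,2\pi)$ avoids a fixed ray from the origin. Well-posedness on $[0,T]$ is equivalent to well-posedness on each of them, so we work on one. The branch of the logarithm cut along that ray gives a smooth $X(t)$ with $\Phi(t,2\pi)=e^{2\pi X(t)}$. The imaginary parts of the eigenvalues of $X$ differ by less than $1$.

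\begin{lem}\label{floq}
There are smooth matrices $R=\sum_{j=0}^{m-1}n^{-j}R_j(t,x)$, periodic in $x$, and $Q=cn^m+\sum_{j=1}^{m-1}n^{m-j}Q_j(t)$, such that $R_0=\iota r_0$ with $r_0$ invertible, and
\[e^{-in\phi}(D_t+P)(e^{in\phi}R)-RQ\]
is a polynomial in $1/n$ with smooth coefficients.
\end{lem}
\begin{proof}
Put $r_0=\Phi e^{-\phi X}$ and $Q_1=imcX$. Then $r_0$ is periodic and $\iota^*P_1R_0=r_0Q_1$. Thus the coefficient of $n^m$ vanishes, and so does the $k$-th block of the coefficient of $n^{m-1}$. The other blocks of that coefficient determine the blocks of $R_1$ other than the $k$-th, since $P_0-c$ is invertible there.

For $2\le j\le m-1$, the coefficient of $n^{m-j}$ vanishes if
\[(P_0-c)R_j+P_1R_{j-1}-R_{j-1}Q_1-R_0Q_j\]
equals an expression known from the previous steps. At this stage only the $k$-th block of $R_{j-1}$ is unknown, and we write it as $r_0z$. In the coordinate $y=\phi$, the $k$-th block of the equation reads
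\[mc\big(D_yz+i[X,z]\big)-Q_j=F(t,y),\]
with $F$ known, smooth and periodic. Let $-Q_j$ be the mean of $F$. For each integer $l\ne0$ the map $z\mapsto lz+i[X,z]$ is invertible, by the condition on the eigenvalues of $X$, and its inverse is $O(1/\abs l)$. So Fourier series give a smooth periodic solution $z$ of mean zero. The remaining blocks of the equation determine the blocks of $R_j$ other than the $k$-th. Finally set $\iota^*R_{m-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Let $h^s$ be the space of sequences $w_{k,n}\in\C^{N_k}$ with $\sum\jap n^{2s}\abs{w_{k,n}}^2<\infty$. Define
\[\mathcal T(t)w=\sum_k\sum_{n\in\Z}e^{in\phi_k}R_{k,0}w_{k,n}+\sum_k\sum_{j=1}^{m-1}\sum_{\abs n>n_*}e^{in\phi_k}n^{-j}R_{k,j}w_{k,n}.\]
The first sum is an isomorphism $h^s\to H^s$, uniformly in $t$. Indeed, on each block it is a Fourier series, composed with a diffeomorphism and multiplied by an invertible matrix. The second sum has norm $O(1/n_*)$. Fix $n_*$ so large that $\mathcal T(t)$ is an isomorphism for all exponents in $[s-m-2,s]$. Both $\mathcal T$ and $\mathcal T^{-1}$ are strongly continuous in $t$, and strongly $C^1$ with the loss of one derivative. By Lemma \ref{floq},
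\[(\dt+iP)\mathcal Tw=\mathcal T(\dt+iQ)w+\mathcal E(t)w .\]
Here $Q$ acts on $w_{k,n}$ by $Q_k(t,n)$, and $\mathcal E(t):h^s\to H^s$ is bounded and strongly continuous. So \eqref{eq} for $u=\mathcal Tw$ is equivalent to
\[\dt w+iQw+\mathcal T^{-1}\mathcal Ew=\mathcal T^{-1}f .\]
Adding or removing a bounded term does not affect well-posedness, by Picard iteration and the Gronwall inequality. Without it the modes decouple, and the real scalar $c_kn^m$ contributes only a phase. This proves (i).

For (ii), let $G_{k,n}(t)$ be given by Theorem \ref{kreiss} for \eqref{ode}, and put
\[\norm u_{(t)}^2=\sum_{k,n}\jap n^{2s}\jap{G_{k,n}(t)w_{k,n},w_{k,n}},\qquad w=\mathcal T(t)^{-1}u .\]
The decoupled flow does not increase this norm. The Duhamel formula and the Gronwall inequality give the estimate.

For (iii), fix $k$ and let $q(\zeta)=\sum_{j=1}^{m-1}\zeta^{j-1}Q_j$. On the real vector space of Hermitian matrices define $\mathcal L(\zeta)G=i(Gq(\zeta)-q(\zeta)^*G)$, for real $\zeta$. Solutions of \eqref{ode} satisfy
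\[\frac d{dt}\jap{Gw,w}=-n^{m-1}\jap{(\mathcal L(1/n)G)w,w}.\]
The equations \eqref{lmi} say that $\mathcal L(\zeta)G(\zeta)=O(\zeta^{m-1})$ for $G(\zeta)=\sum_p\zeta^pG_p$. If they hold with $G_0>0$, then for large $\abs n$ the energy defined by $G(1/n)$ bounds the propagator $W_n(t)$ of \eqref{ode} in both directions of time.

Conversely, suppose that $\abs{W_n(t)}\le C$ for $\abs t\le1$. Then $G^{(n)}=\int_0^1W_n^*W_n\,dt$ is bounded above and below, and
\[n^{m-1}\mathcal L(1/n)G^{(n)}=I-W_n(1)^*W_n(1)=O(1).\]
Let $G_0>0$ be a limit point of $G^{(n)}$ as $n\to\infty$. The Smith normal form over germs of real analytic functions gives $\mathcal L=E\diag(\zeta^{d_l})F$. Here $E$ and $F$ are analytic and invertible near $0$, and $d_l\in\{0,1,\dots,\infty\}$, with $\zeta^\infty=0$. The bound above shows that the components of $F(0)G_0$ with $d_l<m-1$ vanish. Hence $G(\zeta)=F(\zeta)^{-1}F(0)G_0$ satisfies $\mathcal L(\zeta)G(\zeta)=O(\zeta^{m-1})$, and its Taylor coefficients solve \eqref{lmi}.
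\end{proof}

\end{document}
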